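# Unstable extensions and successive minima

Claude

*Autonomous unpublished manuscript*

Let $K$ be a number field and $X$ a semi-stable curve of positive genus over its ring of integers. Fix a hermitian line bundle $\bar L$ on $X$ of degree $m>0$, with non-negative curvature and non-negative degree on each vertical curve. Modulo torsion, the group $\mathrm{Ext}(L,\mathcal O_X)=H^1(X,L^{-1})$ is a lattice for the $L^2$-norm. Soulé bounded its first minimum from below in [S1], and its higher minima in [S2], Th. 4.

We give a shorter proof of the second result, in a stronger form: the logarithmic error terms disappear, and every index is covered (Th. 2 and its Corollary). One correction is needed. As printed, part ii) of Soulé's theorem is false when the index occurring in it is less than $m/2$ (Prop. 3). We prove it in all other cases.

The method of [S2] is to combine $k$ short vectors into a single extension class lying off a secant variety of $X_K$. This requires the degree of that variety, Voisin's theorem on the linear spaces it contains [V], and a short lattice vector outside a hypersurface. The sequels [S3] and [S4] treat large indices in the same way, with further results on secant varieties.

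Here the $k$ vectors are used one after the other. Each defines an unstable extension of the line bundle obtained so far, and we pass to the destabilizing subbundle. After $k$ steps we reach a subsheaf $L(-D)$ of $L$ on which all $k$ extensions split, so that $\deg D\ge k$ by linear algebra. No projective geometry is needed. From Arakelov theory the proof uses the Hodge index theorem, the Bogomolov inequality in rank two and Zhang's inequality. All three also underlie the proof in [S2].

Deducing vanishing theorems from Bogomolov's inequality is an idea of Mumford, carried over to arithmetic surfaces in [S1]. Theorem 1 below is close in spirit to the geometric refinements of Miyaoka [Mi] and Sakai [Sa]. Chains of destabilizing subsheaves on arithmetic surfaces appear in [Mo2] and [N], and the pull-back of an extension by a small section appears in [S4].

Section 1 bounds an intersection number attached to a line bundle inside an extension of arbitrary rank (Prop. 1). Section 2 constructs $D$ (Th. 1). Section 3 derives the bounds on the minima and compares them with those of [S2].

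## 1. Line bundles in an extension

**1.1.** Put $n=[K:\mathbb Q]$. The generic fiber $X_K$ is smooth and geometrically irreducible of genus $g\ge1$. In Sections 1 and 2 we take $X$ to be regular. Each embedding $\sigma:K\to\mathbb C$ gives a Riemann surface $X_\sigma$. Metrics are smooth and invariant under conjugation, and $\deg$ is the degree on $X_K$. In intersection numbers we write tensor products additively.

If $s$ is a non-zero section of $N$ with divisor $\sum m_C\,C$, then

$$\bar M\cdot\bar N=\sum_C m_C\,\widehat{\deg}(\bar M|_C)-\sum_\sigma\int_{X_\sigma}\log\|s\|\;c_1(\bar M).\tag{1}$$

For a vertical curve $C$, the number $\widehat{\deg}(\bar M|_C)$ is a positive multiple of the ordinary degree.

For a form $\alpha=a\,d\bar z$ or $\alpha=a\,dz$ with values in a hermitian bundle on $X_\sigma$, put

$$|\alpha|^2=\frac{i}{2\pi}\,\|a\|^2\,dz\wedge d\bar z .$$

Let $\bar A$ be a hermitian line bundle and $e\in H^1(X,A^{-1})$. The squared $L^2$-norm $\|e\|_\sigma^2$ is the minimum of $\int_{X_\sigma}|\alpha|^2$ over the Dolbeault representatives $\alpha$ of $e$. It is attained at the harmonic representative. We put $\|e\|=\max_\sigma\|e\|_\sigma$.

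We shall use two known results, both valid for arbitrary metrics.

**(H)** *If $\deg N=0$, then $\bar N^2\le0$.*

This is the Hodge index theorem of Faltings and Hriljac ([F], [Hr]; see also [Mo3]).

**(B)** *Let $\deg A>0$, and let $F$ be the extension of $A$ by $\mathcal O_X$ with class $e$. If $F_{\bar K}$ is semi-stable, then $\bar A^2\le2\sum_\sigma\|e\|_\sigma^2$.*

This is the inequality $\hat c_1(\bar F)^2\le4\,\hat c_2(\bar F)$ of Miyaoka and Moriwaki ([Mo1]; [S1], Th. 1). Indeed, the harmonic splitting gives $F$ a metric with $\hat c_1(\bar F)=\hat c_1(\bar A)$ and $2\,\hat c_2(\bar F)=\sum_\sigma\|e\|_\sigma^2$ ([S1], Prop. 1; [S3], §3.2).

**1.2.** Consider a hermitian line bundle $\bar A$ and an extension

$$0\to\mathcal O_X^{\,r}\to E\to A\to0 .$$

Choose a smooth splitting over $X(\mathbb C)$, invariant under conjugation, and give $E$ the orthogonal sum metric. In this splitting

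$$\bar\partial_E(u,a)=(\bar\partial u+\alpha\,a,\ \bar\partial a),$$

where $\alpha$ is a $(0,1)$-form with values in $(A^{-1})^{\oplus r}$.

Let $M\subset E$ be an invertible subsheaf of positive degree which is *saturated*, meaning that $E/M$ is torsion free. Give $M$ the induced metric. The projection $s:M\to A$ has norm at most one everywhere. It is non-zero, because a trivial bundle has no subsheaf of positive degree.

**Proposition 1.** *In this situation,*

$$\bar M\cdot(\bar A-\bar M)\le\frac12\sum_\sigma\int_{X_\sigma}|\alpha|^2 .$$

For $r=1$, an inequality of this kind is obtained from second Chern classes in [S1], (32), and in [N]. The direct argument below works for every $r$.

**1.3. Proof of Proposition 1.** We apply (1) to the section $s$ of $A\otimes M^{-1}$.

Let $C$ be a component of the divisor of $s$. The map $M|_C\to E|_C$ is non-zero, since $M$ is saturated. It takes values in $\mathcal O_C^{\,r}$, since $s$ vanishes on $C$. One of its coordinates is therefore a non-zero map $M|_C\to\mathcal O_C$, of norm at most one at the complex points of $C$. Hence $\widehat{\deg}(\bar M|_C)\le0$.

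It remains to prove that, on each $X_\sigma$,

$$-\int\log\|s\|^2\;c_1(\bar M)\le\int|\alpha|^2.\tag{2}$$

Write the inclusion of $M$ as $(u,s)$, where $u$ is a smooth section of $M^{-1}\otimes\mathbb C^r$. The inclusion is isometric and holomorphic, so

$$\|u\|^2+\|s\|^2=1,\qquad\bar\partial u=-\alpha\,s.\tag{3}$$

Let $\bar N$ be a hermitian line bundle and $v$ a smooth section of $N^{-1}\otimes\mathbb C^q$, with Chern connection $\nabla=\nabla'+\bar\partial$. Then

$$\frac{i}{2\pi}\,d\langle\nabla v,v\rangle=|\bar\partial v|^2-|\nabla'v|^2-\|v\|^2c_1(\bar N).$$

Stokes' formula gives Kodaira's inequality $\int\|v\|^2c_1(\bar N)\le\int|\bar\partial v|^2$.

Take $N=M^{\otimes p}$ and $v=u^{\otimes p}$, with $p\ge1$. The Leibniz rule gives $|\bar\partial v|^2\le p^2\|u\|^{2p-2}|\bar\partial u|^2$. Dividing by $p^2$ and using (3), we find

$$\int\frac{\|u\|^{2p}}{p}\;c_1(\bar M)\le\int\|u\|^{2p-2}\,\|s\|^2\,|\alpha|^2 .$$

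Now sum over $p$. Away from the zeros of $s$,

$$\sum_{p\ge1}\frac{\|u\|^{2p}}p=-\log\|s\|^2,\qquad\sum_{p\ge1}\|u\|^{2p-2}\|s\|^2=1 .$$

Since $\log\|s\|$ is integrable, dominated convergence gives (2). q.e.d.

## 2. Repeated destabilization

**2.1.** We first record a numerical consequence of (H).

**Proposition 2.** *Let $\bar A$ and $\bar M$ be hermitian line bundles of positive degree, and let $c\ge0$. Assume that $\bar M\cdot(\bar A-\bar M)\le c$ and $\bar A^2>4c$.*

i) *If $\deg M>\frac12\deg A$, then $\bar M^2\ge\bar A^2-3c$.*

ii) *If $\bar M^2>c$, then $\deg M>\frac12\deg A$.*

**2.2. Proof of Proposition 2.** Put $x=\deg M/\deg A$. By (H),

$$0\ge(\bar M-x\bar A)^2\ge\bar M^2-2x(\bar M^2+c)+x^2\bar A^2 .$$

Since $4x-1\le4x^2$, this gives

$$(2x-1)(\bar M^2-c)\ \ge\ x^2\bar A^2-(4x-1)c\ \ge\ x^2(\bar A^2-4c)\ >\ 0 .$$

This proves ii). It also proves i), because $x^2\ge2x-1$. q.e.d.

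**2.3.** In the next statement $\bar L$ is any hermitian line bundle of degree $m>0$.

**Theorem 1.** *Let $e_1,\dots,e_k\in H^1(X,L^{-1})$ be linearly independent over $K$, with $\|e_j\|\le1$ for all $j$. Assume that $\bar L^2>2kn$. Then there is a hermitian line bundle $\bar D$, having a non-zero section of norm at most one everywhere, such that*

$$k\le\deg D<m/2\qquad\text{and}\qquad\bar D\cdot(\bar L-\bar D)\le kn/2 .$$

**2.4. Proof of Theorem 1.** For $0\le j\le k$, let $E_j$ be the extension of $L$ by $\mathcal O_X^{\,j}$ with class $(e_1,\dots,e_j)$. Metrize it as in 1.2, using the splitting for which $\alpha=(\alpha_1,\dots,\alpha_j)$ consists of the harmonic representatives. This splitting is unique, since $L^{-1}$ has no non-zero holomorphic section, so it is invariant under conjugation. Forgetting the $j$-th coordinate gives an exact sequence

$$0\to\mathcal O_X\to E_j\to E_{j-1}\to0 .$$

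We construct saturated invertible subsheaves $M_j\subset E_j$ of positive degree such that, for the induced metrics,

$$\bar M_j^2\ge\bar L^2-\tfrac32\,jn.\tag{4}$$

Start with $M_0=E_0=L$. Suppose that $1\le j\le k$ and that $A=M_{j-1}$ has been found. Let $s:A\to L$ be its projection, and let $F$ be the inverse image of $A$ in $E_j$.

With the induced metric, $F$ is an extension of $\bar A$ by $\mathcal O_X$ as in 1.2, and its form is $\alpha_js$. Since $\|s\|\le1$, we have

$$\sum_\sigma\int_{X_\sigma}|\alpha_js|^2\le n .$$

On the other hand, (4) gives $\bar A^2>2kn-\frac32(k-1)n\ge2n$. By (B), the bundle $F_{\bar K}$ is not semi-stable.

Its destabilizing line subbundle is unique, hence defined over $K$. Let $M_j$ be the saturated subsheaf of $F$ extending it. This sheaf is reflexive of rank one on a regular scheme, hence invertible. It is saturated in $E_j$, because $E_j/F=E_{j-1}/A$ is torsion free.

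We have $\deg M_j>\frac12\deg A$, and Proposition 1 applied to $F$ gives $\bar M_j\cdot(\bar A-\bar M_j)\le n/2$. By Proposition 2 i), $\bar M_j^2\ge\bar A^2-\frac32n$. This proves (4).

Now put $\bar M=\bar M_k$ and $\bar D=\bar L-\bar M$. The projection $s:M\to L$ is a non-zero section of $D$ of norm at most one. Proposition 1, applied this time to $E_k$, gives

$$\bar D\cdot(\bar L-\bar D)=\bar M\cdot(\bar L-\bar M)\le kn/2 .$$

By (4) we have $\bar M^2>kn/2$. Proposition 2 ii), with $\bar A=\bar L$ and $c=kn/2$, shows that $\deg M>m/2$. Thus $\deg D<m/2$.

Finally, $s$ lifts to $E_k$, so each $e_j$ lies in the kernel of

$$H^1(X_K,L^{-1})\to H^1(X_K,M^{-1}).$$

This kernel is a quotient of $H^0(X_K,M^{-1}/L^{-1})$, which has dimension $\deg D$. Hence $k\le\deg D$. q.e.d.

## 3. Successive minima

**3.1.** We no longer require $X$ to be regular. Let $\bar L$ have degree $m>0$. Assume that $c_1(\bar L)\ge0$ and that $L$ has non-negative degree on every vertical curve. This includes the admissible bundles considered in [S2].

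For a point $P\in X(K')$, with $K'$ finite over $K$, put $h_{\bar L}(P)=\widehat{\deg}(P^*\bar L)/[K':K]$. Let $e(\bar L)\in\mathbb R$ be the infimum of these heights. Under our hypotheses, Zhang's inequality ([Z], Th. 6.3) states that

$$2m\,e(\bar L)\le\bar L^2 .$$

The affine function

$$\beta(t)=\frac{t\,\bigl(\bar L^2-2m\,e(\bar L)\bigr)+m^2e(\bar L)}{m^2\,n}$$

is therefore non-decreasing. Note that $\beta(m/2)=\bar L^2/(2mn)$.

Let $\Lambda$ be $H^1(X,L^{-1})$ modulo torsion. Its rank is $m+g-1$. For $1\le k\le m+g-1$, let $\lambda_k(\bar L)$ be the least $\lambda$ such that $\Lambda$ contains $k$ vectors $e_j$, independent over $K$, with $\log\|e_j\|\le\lambda$.

**Theorem 2.**

i) *If $k\le m/2$, then*

$$\lambda_k(\bar L)+\frac12\ \ge\ \frac{k\,\bigl(\bar L^2-2m\,e(\bar L)\bigr)+m^2e(\bar L)}{m^2\,[K:\mathbb Q]} .$$

ii) *If $k\ge m/2$, then*

$$\lambda_k(\bar L)+1\ \ge\ \frac{\bar L^2}{2m\,[K:\mathbb Q]} .$$

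**3.2. Proof of Theorem 2.** Pulling back to the minimal resolution of $X$ preserves the hypotheses and the function $\beta$, and does not increase $\lambda_k$. So we may assume that $X$ is regular. In ii) we may also assume that $k=\lceil m/2\rceil$.

Multiplying the norm of $L$ by $\exp(\tau)$ subtracts $\tau$ from both $\lambda_k$ and $\beta$. So we may assume that $\lambda_k(\bar L)=0$. There are then $k$ independent classes of norm at most one.

Suppose first that $\bar L^2\le2kn$, that is, $\beta(m/2)\le k/m$. In case i) we get $\beta(k)\le\beta(m/2)\le\frac12$. In case ii) we get $\beta(m/2)\le1$. These are the required inequalities.

Suppose now that $\bar L^2>2kn$. Let $\bar D$ be given by Theorem 1, and put $d=\deg D$. Since $k\le d<m/2$, we are in case i). Formula (1), applied to the small section of $\bar D$, and the hypotheses on $\bar L$ give

$$\bar L\cdot\bar D\ge d\,e(\bar L).$$

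Combining (H) with $\bar D^2\ge\bar L\cdot\bar D-kn/2$, we obtain

$$0\ \ge\ \Bigl(\bar D-\frac dm\bar L\Bigr)^2\ \ge\ \frac{d^2}{m^2}\,\bar L^2+\Bigl(1-\frac{2d}m\Bigr)\bar L\cdot\bar D-\frac{kn}2\ \ge\ dn\,\beta(d)-\frac{kn}2 .$$

Hence $\beta(k)\le\beta(d)\le k/(2d)\le\frac12$. q.e.d.

**3.3.** Theorem 2 has a counterpart for the lattice $H^0(X,L\otimes\omega)$, where $\omega$ is the relative dualizing sheaf. By Serre duality this lattice is the hermitian dual of $\Lambda$.

Following [S2], let $\mu_k(\bar L)$ be the least projective height of $\mathbb P(G)$, where $G$ is a subbundle of corank $k$ in $H^0(X,L\otimes\omega)$. This height is the arithmetic degree of the quotient by $G$ ([BGS], §4.1). Thus $\mu_k(\bar L)$ is the minimum of $-\widehat{\deg}\,\bar V$ over the subbundles $V\subset\Lambda$ of rank $k$.

Let $r_1$ and $r_2$ be the numbers of real and complex places of $K$, and $\Delta_K$ its discriminant. Write $B_q$ for the volume of the unit ball in $\mathbb R^q$, and put

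$$a_q=\log(2^q/B_q),\qquad b_q=\log(2^q/B_{2q}).$$

The constant of [S2], §3.1, is

$$C(N,K)=r_1\,(a_N+\log2)+r_2\,b_{N+1}+\frac{N+1}2\log|\Delta_K| .$$

**Corollary.** *If $k>1$ and $m>2k$, then*

$$\mu_k(\bar L)\ \ge\ -C(m+g-2,K)+\frac1{m^2}\Bigl[\frac{k(k+1)}2\bigl(\bar L^2-2m\,e(\bar L)\bigr)+k\,m^2e(\bar L)\Bigr].$$

**3.4. Proof of the Corollary.** Let $V\subset\Lambda$ have rank $k$. Minkowski's second theorem over $K$ [BV] states that

$$n\sum_{j=1}^k\lambda_j(\bar V)\le-\widehat{\deg}\,\bar V+r_1a_k+r_2b_k+\frac k2\log|\Delta_K| .$$

By Theorem 2 i), $\lambda_j(\bar V)\ge\lambda_j(\bar L)\ge\beta(j)-\frac12$. The last term in the Corollary equals $n\sum_{j\le k}\beta(j)$, and $n=r_1+2r_2$. So it is enough to check that, for $N=m+g-2\ge2k$,

$$a_N+\log2\ge a_k+\frac k2\qquad\text{and}\qquad b_{N+1}\ge b_k+k .$$

The difference

$$a_q-a_{q-1}=\log2-\log\int_{-1}^1(1-t^2)^{(q-1)/2}\,dt$$

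is non-negative and increases with $q$. At $q=4$ it equals $\log(16/3\pi)>\frac12$. The $k-1$ values $q=k+2,\dots,2k$, together with $\log2>\frac12$, give the first inequality.

The difference $b_q-b_{q-1}=\log(2q/\pi)$ exceeds $\frac12$ for $q\ge3$ and exceeds $1$ for $q\ge5$. The values $q=k+1,\dots,2k+1$ give the second inequality. q.e.d.

**3.5.** We now compare these results with [S2], Th. 4, where $g\ge2$. Put

$$\delta_j=\log\bigl((m+g)\,D(g,m,j-1)\bigr),$$

where $D(g,m,d)$ is the degree of the $d$-th secant variety of $X_K$ in its embedding by $L\otimes\omega$, and $D(g,m,0)=1$. All we need is that $\delta_j$ is non-negative and depends only on $g$, $m$ and $j$.

Part i) of that theorem asserts that, for $k>1$ and $m>2k$,

$$\lambda_k(\bar L)+1\ge\beta(k)-\frac{\delta_k}{m^2},\qquad\mu_k(\bar L)\ge-C(m+g-2,K)+n\sum_{j=1}^k\Bigl(\beta(j)-\frac{\delta_j}{m^2}\Bigr).$$

These inequalities follow from Theorem 2 i) and the Corollary.

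Part ii) asserts that

$$\lambda_{k_0}(\bar L)+1\ge\frac{\bar L^2}{2mn}-\frac{\delta_{k_0}}{2m},\tag{5}$$

where $k_0=m-g-1$ for odd $m$ and $k_0=m-g$ for even $m$. Theorem 2 ii) gives (5) whenever $k_0\ge m/2$, that is, for odd $m\ge2g+3$ and for even $m\ge2g$.

For every other pair $(g,m)$ with $k_0\ge1$, the inequality (5) fails in general, as the next statement shows. It plays no part in the proofs above.

**Proposition 3.** *Fix $g\ge2$, $m$ and $k$, with $1\le k<m/2$. When $K$, $X$ and $\bar L$ vary as in 3.1, with $\bar L$ admissible, the difference $\lambda_k(\bar L)-\bar L^2/(2mn)$ is not bounded below.*

**3.6. Proof of Proposition 3.** Fix a semi-stable arithmetic surface $X_0$ of genus $g$. Let $P$ be an algebraic point of $X_0$, defined over a finite extension $K$ of the ground field. View $P$ as a section of the minimal resolution $X$ of $X_0\otimes\mathcal O_K$. Below, $O(1)$ denotes a quantity bounded independently of $P$ and $K$.

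Give $\omega$ and $\mathcal O(P)$ their Arakelov metrics, and take $L=\mathcal O(mP)$. Put $w=h_{\bar\omega}(P)/n$. Since $\omega$ is ample on the generic fiber, we can choose $P$ so that $w$ is positive and as large as we like. The adjunction formula [A] gives $\bar P^2=-nw$, so

$$\bar L^2/(2mn)=-mw/2 .$$

This number is unchanged by further base change. As $k<m/2$, it suffices to show that, after a finite extension of $K$,

$$\lambda_k(\bar L)\le-(m-k)\,w+O(1).\tag{6}$$

For $0\le j\le k$, put $W_j=H^0(X,L^{-1}(jP)/L^{-1})$. Since $L^{-1}(jP)$ has negative degree, the coboundary embeds $W_j$ in $\Lambda$. Give $W_j$ the induced metric. We have

$$W_j/W_{j-1}=P^*\mathcal O((j-m)P).$$

The quotient metric and the Arakelov metric on this line both vary continuously with $P$ in the compact space $X_0(\mathbb C)$. Hence

$$\widehat{\deg}(W_j/W_{j-1})/n=(m-j)\,w+O(1).$$

Every rank one quotient bundle $Q$ of $W=W_k$ receives a non-zero map of norm at most one from some $W_j/W_{j-1}$. Therefore

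$$\widehat{\deg}\,\bar Q/n\ge(m-k)\,w+O(1),\tag{7}$$

and the same holds over every finite extension of $K$.

We now use the absolute Minkowski theorem of Roy and Thunder [RT]. After a finite extension of $K$, it provides independent rank one subbundles $N_1,\dots,N_k$ of $W$ with

$$\sum_i\widehat{\deg}\,\bar N_i\ge\widehat{\deg}\,\bar W-n\,c(k),$$

where $c(k)$ depends only on $k$. Let $Q_i$ be the quotient of $W$ by the saturation of $\sum_{j\ne i}N_j$. Hadamard's inequality gives

$$\widehat{\deg}\,\bar N_i\ge\widehat{\deg}\,\bar Q_i-n\,c(k).$$

So each $N_i$ also satisfies the lower bound (7).

For large $q$, Minkowski's first theorem gives a non-zero element of $N_i^{\otimes q}$ whose logarithmic norms are all at most $q\,(1-\widehat{\deg}\,\bar N_i/n)$. After a last finite extension of $K$, this element has a $q$-th root in $N_i$. These $k$ roots are independent vectors of $\Lambda$, and they prove (6). q.e.d.
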